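\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[top=2.54cm, bottom=2.54cm, left=3cm, right=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\proofpart}[2]{\par\medskip\noindent\textbf{Part #1. #2}\par\nobreak\smallskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the flux problem of Yao and Kivelson concerning the maximal energy of the oriented star lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of a weighted oriented graph is the sum of the moduli of the eigenvalues of its skew-adjacency matrix. The star lattice arises from the hexagonal lattice when every vertex is replaced by a triangle. The solution of the Yao--Kivelson chiral spin liquid rests on the assertion that the energy of this lattice is largest when all triangles have the same chirality and all dodecagons carry flux $\pi$. Since the lattice is not bipartite, Lieb's flux phase theorem does not give this. Using a Coulson-Jacobs-type formula and a chessboard estimate for the characteristic polynomial, we prove the assertion for all positive values of the two couplings, and show that every defect costs a fixed amount of energy. Apart from one ratio of the couplings, the result is exact on large tori and survives small anisotropy and disorder. We deduce that the spin model breaks time-reversal symmetry spontaneously at low positive temperatures.
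\end{abstract}

\section{Introduction}

Let us first fix the terminology. Let $G$ be a finite graph with positive edge weights $w_{uv}$. We identify an \emph{orientation} of $G$ with its \emph{skew-adjacency matrix} $A$, in which $A_{uv}=-A_{vu}=w_{uv}$ if the edge $uv$ points from $u$ to $v$, and all other entries vanish. If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of the Hermitian matrix $iA$, the \emph{$p$-energy} of $A$ is
\[
\E_p(A)=\sum_{j=1}^N|\lambda_j|^p .
\]
The number $\E(A)=\E_1(A)$ is the (skew) \emph{energy} \cite{ABS}. \emph{Switching} at a vertex reverses all edges at that vertex, and does not change the spectrum.

Divide the plane into unit equilateral triangles, called \emph{tiles}. Each tile points up or down. The lines of the tiling are called \emph{walls}; they run in three directions. In each tile place three vertices, one next to the midpoint of each side, and join them in a triangle with edges of weight $J>0$. Join the two vertices next to a common side by a \emph{link} of weight $K>0$. The resulting cubic graph is the \emph{star lattice}. Its faces are the triangles, one in each tile, and the dodecagons, one around each corner of the tiling. Let $\Lambda_n$ be the rhombus of side $n$, consisting of $2n^2$ tiles. Let $G_n$ be the part of the lattice inside $\Lambda_n$, and let $G_n^{\per}$ be the corresponding graph on the torus.

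\begin{defn}
Let $A$ be an orientation. The \emph{chirality} of a tile $t$, whose vertices are $v_1,v_2,v_3$ in counterclockwise order, and the \emph{sign} of a dodecagon $Q=u_1\cdots u_{12}$ are
\[
\chi_t=\sgn(A_{v_1v_2}A_{v_2v_3}A_{v_3v_1}),\qquad
\omega_Q=-\sgn(A_{u_1u_2}A_{u_2u_3}\cdots A_{u_{12}u_1}).
\]
A \emph{defect} is a dodecagon with $\omega_Q=-1$, or a link between two tiles of opposite chirality. For a finite graph, $D(A)$ is the number of defects.
\end{defn}

These quantities are invariant under switching. Let $A_*$ be the orientation in which every triangle is directed counterclockwise and every link points from the up tile to the down tile. Neither $A_*$ nor $-A_*$ has a defect. In physical terms, $iA_*$ has the same flux $\pm\pi/2$ through all triangles and flux $\pi$ through all dodecagons. For a periodic orientation $A$ of the whole lattice, with arbitrary period, put
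\[
e_p(A)=\lim_{n\to\infty}\frac{\E_p(A|_{G_n})}{2n^2},\qquad
\rho(A)=\lim_{n\to\infty}\frac{D(A|_{G_n})}{2n^2}.
\]

The interest in maximizing $e_1$ comes from a spin model. Number the directions of the walls $1,2,3$ so that they occur counterclockwise around each tile. The \emph{type} of a vertex is the direction of the side next to it. A link has the type of its ends, and an edge of a triangle has the type of the opposite vertex. With Pauli matrices $\sigma^1_v,\sigma^2_v,\sigma^3_v$ at each vertex, put
\begin{equation}\label{eq:H}
H=-\sum_{uv}w_{uv}h_{uv},\qquad h_{uv}=\sigma_u^\alpha\sigma_v^\alpha\ \text{ for an edge $uv$ of type $\alpha$}.
\end{equation}
This variant of Kitaev's honeycomb model \cite{Kitaev} was solved by Yao and Kivelson \cite{YK}, and is the standard example of an exactly solvable chiral spin liquid. If $v_\alpha$ is the vertex of type $\alpha$ in $t$, the operator $\hat\chi_t=\sigma^1_{v_1}\sigma^2_{v_2}\sigma^3_{v_3}$ commutes with every $h_{uv}$ and is odd under time reversal. The state space splits into sectors indexed by the values of $\chi_t$ and $\omega_Q$, and the lowest eigenvalue in the sector of $A$ is $-\E(A)/2$ (Proposition \ref{prop:kitaev} below). The solution therefore depends on knowing the best sector, which was identified numerically in \cite{YK}. We record this finding and its expected thermal counterpart as follows.

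\begin{conj}[cf.\ \cite{YK,NM}]\label{conj}
Let $J,K>0$.
\begin{itemize}
\item[(a)] The energy per tile is maximized by $\pm A_*$, and up to switching by no other periodic orientation.
\item[(b)] The chiralities $\hat\chi_t$ have long-range order at low positive temperatures.
\end{itemize}
\end{conj}

Part (a) is an instance of the flux phase problem studied by Lieb and Loss \cite{LL}, and $iA_*$ carries their canonical flux. The principal result on that problem is due to Lieb; see also \cite{MN}.

\begin{thm}[\cite{Lieb}]\label{thm:lieb}
Wrap the square or the hexagonal lattice on a cylinder, symmetrically with respect to the reflections that bisect its horizontal edges. Among the Hermitian matrices with entries of modulus one on the edges and zero elsewhere, the trace norm is maximized with flux $\pi$ through every square, respectively flux $0$ through every hexagon.
\end{thm}

Theorem \ref{thm:lieb} and its generalizations in \cite{Lieb,MN} concern bipartite graphs. For the star lattice, part (a) was supported by perturbation theory in limiting regimes \cite{DSVZ}, and part (b) by Monte Carlo simulation \cite{NM}. Very recently, Raj and Iqbal \cite{RI} gave a reflection argument for a single wall. They point out that it neither proves optimality for all walls at once nor covers anisotropic couplings.

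Our main theorem proves part (a), in a quantitative form and for every $p$-energy with $0<p<2$.

\begin{thm}\label{thm:main}
Let $J,K>0$ and $0<p<2$. There is $c_p=c_p(J,K)>0$ such that every periodic orientation $A$ of the star lattice satisfies
\[
e_p(A)\le e_p(A_*)-c_p\,\rho(A).
\]
In particular, $e_p(A)=e_p(A_*)$ if and only if $A$ is switching equivalent to $A_*$ or $-A_*$. Moreover, every orientation $A$ of $G_n$ satisfies
\begin{equation}\label{eq:finite}
\E(A)\le 2n^2e_1(A_*)-c_1D(A).
\end{equation}
\end{thm}

The next theorem is exact in finite volume, and requires no symmetry of the weights.

\begin{thm}\label{thm:torus}
Let $J,K>0$ with $K\ne\sqrt3J$. There are $\varepsilon,c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and give the edges of $G_n^{\per}$ arbitrary weights within $\varepsilon$ of $J$ on the triangles and within $\varepsilon$ of $K$ on the links. Then every orientation $A$ with $D(A)\ge1$ satisfies
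\[
\E(A)\le\E(A_*)-cD(A),
\]
where $A_*$ carries the same weights. Thus no orientation of maximal energy has a defect.
\end{thm}

Finally, we prove part (b). Let $\langle\,\cdot\,\rangle_{n,\beta}$ be the Gibbs state of \eqref{eq:H} on $G_n^{\per}$ at inverse temperature $\beta$. Time reversal gives $\langle\hat\chi_t\rangle_{n,\beta}=0$.

\begin{thm}\label{thm:lro}
Let $J,K>0$. There are $\beta_0,c,C>0$ such that, for all $\beta\ge\beta_0$ and all tiles $s,t$,
\[
\liminf_{n\to\infty,\ n\text{ even}}\langle\hat\chi_s\hat\chi_t\rangle_{n,\beta}\ge1-Ce^{-c\beta}.
\]
\end{thm}

The plan of the proof of Theorem \ref{thm:main} is taken from the work of Tang, Liu and Wang \cite{TLW} on the minimal $p$-energy of connected graphs. They express a difference of $p$-energies by a Coulson-Jacobs-type integral, show that the integrand has one sign, and read the case of equality from the leading coefficients of the characteristic polynomial. Integral representations of this kind were also used for the flux problem in \cite{LL}. Here the sign of the integrand comes from a chessboard estimate in the sense of \cite{FILS}. A torus does not admit the necessary reflections in all three directions, so we work in infinite volume, as Frank and Lieb \cite{FrL} did for distortions of graphene. Chessboard bounds for flux defects on the square lattice appear in \cite{BGP}.

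Section \ref{sec:pre} contains the integral formula, the chessboard estimate and a locality statement. Theorems \ref{thm:main}, \ref{thm:torus} and \ref{thm:lro} are proved in Sections \ref{sec:main}, \ref{sec:torus} and \ref{sec:lro}. Section \ref{sec:end} describes what remains open. The letter $C$ denotes constants that may change from line to line, but never depend on $n$, the orientation or its period.

\section{Preliminaries}\label{sec:pre}

\subsection{A Coulson-Jacobs-type Formula}

For a periodic operator $X$ on the lattice, let $\tau(X)$ be the sum of its diagonal entries per tile. Let $A$ be a periodic orientation, and let $\mu_A$ be the measure of total mass $3$ defined by $\int g\,d\mu_A=\tau(g(iA))$. It is supported in $[-R,R]$, where $R=2J+K$. The eigenvalue counting measure of $iA|_{G_n}$, divided by $2n^2$, converges weakly to $\mu_A$, because its moments do. Hence $e_p(A)=\int|\lambda|^pd\mu_A$, and for $x>0$ we may define
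\[
P_A(x)=\lim_{n\to\infty}\frac{\log\det(xI+A|_{G_n})}{2n^2}
=\frac12\int\log(x^2+\lambda^2)\,d\mu_A(\lambda).
\]
The determinant is positive, and equals the modulus of the characteristic polynomial of $iA|_{G_n}$ at $ix$. We write $P_*=P_{A_*}$. The following is the periodic form of \cite[Proposition 1]{TLW}; for $p=1$ it goes back to \cite{CJ}.

\begin{prop}\label{prop:cj}
For $0<p<2$ and every periodic orientation $A$,
\[
e_p(A_*)-e_p(A)=\frac{2p\sin(p\pi/2)}{\pi}\int_0^\infty x^{p-1}\bigl(P_*(x)-P_A(x)\bigr)\,dx .
\]
\end{prop}

\begin{proof}
Integration by parts and $\int_0^\infty x^{p-1}(1+x^2)^{-1}dx=\pi/(2\sin(p\pi/2))$ give
\[
|\lambda|^p=\frac{p\sin(p\pi/2)}{\pi}\int_0^\infty x^{p-1}\log\Bigl(1+\frac{\lambda^2}{x^2}\Bigr)dx .
\]
Integrate against $\mu_{A_*}$ and $\mu_A$, use Tonelli's theorem, and subtract.
\end{proof}

\subsection{A Chessboard Estimate for Triangular Tiles}

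Let $W$ be the group generated by the reflections in the walls. It acts simply transitively on the tiles, and it contains three times every translation of the tiling. Fix a finite set $S$. A \emph{labeling} is a map $f$ from the tiles to $S$. It is \emph{periodic} if it is invariant under two independent translations in $W$.

Suppose that for each finite set $\Lambda$ of tiles we have a real number $F(\Lambda,f)$, depending only on $f|_\Lambda$, with the following properties.
\begin{itemize}
\item[(F1)] $F(g\Lambda,f\circ g^{-1})=F(\Lambda,f)$ for all $g\in W$.
\item[(F2)] If $\Lambda$ and $\Lambda'$ are disjoint and share $m$ sides, then
\[
|F(\Lambda\cup\Lambda',f)-F(\Lambda,f)-F(\Lambda',f)|\le Cm .
\]
\item[(F3)] Let a wall with reflection $\theta$ split $\Lambda$ into $\Lambda_+$ and $\Lambda_-$. Suppose that a tile with a side on the wall lies in $\Lambda$ if and only if its mirror image does. Then
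\[
2F(\Lambda,f)\le F(\Lambda_+\cup\theta\Lambda_+,f_+)+F(\Lambda_-\cup\theta\Lambda_-,f_-),
\]
where $f_\pm$ is $\theta$-invariant and agrees with $f$ on $\Lambda_\pm$.
\end{itemize}
Let $f$ be periodic. Cutting regions into large period cells and using (F1) and (F2), we see that $F(\Lambda,f)/|\Lambda|$ has a limit $P(f)$ along rectangles and rhombi whose sides tend to infinity, uniformly in their position. If $3\mid n$ and the translates of $\Lambda_n$ are period cells of $f$, the same argument gives
\begin{equation}\label{eq:cell}
|F(\Lambda_n,f)-2n^2P(f)|\le Cn,
\end{equation}
with $C$ independent of $f$. For $a\in S$, let $P(a)$ be the value of $P$ at the constant labeling $a$, and let $\nu_a(f)$ be the fraction of tiles labeled $a$.

\begin{prop}\label{prop:chess}
Assume (F1)--(F3). Every periodic labeling satisfies
\begin{equation}\label{eq:chess}
P(f)\le\sum_{a\in S}\nu_a(f)P(a).
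\end{equation}
Moreover, for every labeling $f$, every $a\in S$ and every $n$,
\begin{equation}\label{eq:chessfin}
F(\Lambda_n,f)\le\sum_{t\in\Lambda_n}P(f(t))+Cn,\qquad F(\Lambda_n,a)\ge2n^2P(a)-Cn .
\end{equation}
\end{prop}

\begin{proof}
\proofpart{1}{Reflections in one direction.}
Choose a direction of walls and call it horizontal. These walls cut the plane into strips, indexed by $j\in\mathbb Z$. Let $f^{(j)}$ be the labeling that agrees with $f$ on strip $j$ and is invariant under all reflections in horizontal walls. It is periodic. Up to translations in $W$, the sequence $f^{(j)}$ is periodic in $j$. We claim that
\begin{equation}\label{eq:strip}
P(f)\le\operatorname*{mean}_j P(f^{(j)}).
\end{equation}

Fix an integer $\ell$ and keep only the tiles whose centroid has abscissa in $[0,\ell)$. This restriction is preserved by the horizontal reflections, so (F3) applies to any stack of consecutive strips. Let $B_j$ be strip $j$, with its $2\ell$ tiles labeled by $f$. For labeled stacks, write $XY$ for $X$ with $Y$ on top, and $\overline X$ for the mirror image of $X$.

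Let $X=B_1\cdots B_{j-1}$ and $B=B_j$. Apply (F3) to the stack $X(B\overline B)^k\overline X$ at the top wall of $X$. By (F1),
\[
2F\bigl(X(B\overline B)^k\overline X\bigr)\le F(X\overline X)+F\bigl(X(B\overline B)^{2k}\overline X\bigr).
\]
Thus $N_k=F(X(B\overline B)^k\overline X)-F(X\overline X)$ satisfies $N_k\le N_{2k}/2$, and so $N_1\le\limsup_kN_k/k$. The stack $(B\overline B)^k$ is a rectangle of $4k\ell$ tiles labeled by $f^{(j)}$. By (F2), therefore,
\[
F(XB\overline B\,\overline X)-F(X\overline X)=N_1\le4\ell\bigl(P(f^{(j)})+\eta_\ell\bigr),
\]
where $\eta_\ell\to0$ as $\ell\to\infty$, uniformly in $j$. Sum over $j=2,\dots,m$. With $Y=B_1\cdots B_m$ we have $F(Y\overline Y)=2F(Y)+O(\ell)$, whence
\[
F(Y)\le2\ell\sum_{j=2}^m\bigl(P(f^{(j)})+\eta_\ell\bigr)+O(\ell).
\]
Divide by $2\ell m$, and let first $m$ and then $\ell$ tend to infinity. This proves \eqref{eq:strip}.

\proofpart{2}{Changing the direction.}
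Let $d_\alpha(f)$ be the number, per tile, of sides of direction $\alpha$ that separate different labels. Put $d=d_1+d_2+d_3$ and
\[
\Delta(f)=P(f)-\sum_a\nu_a(f)P(a).
\]
Apply Part 1 in a direction $\alpha$ for which $d_\alpha(f)$ is largest. The mean of $\nu_a(f^{(j)})$ is $\nu_a(f)$, and the mean of $d(f^{(j)})$ is $d(f)-d_\alpha(f)\le\frac23d(f)$. Repeat the operation for each $f^{(j)}$, and so on. After $k$ rounds, $\Delta(f)$ is at most a weighted mean of $\Delta(g)$ over finitely many periodic labelings $g$, for which the weighted mean of $d(g)$ is at most $(2/3)^kd(f)$.

Now let $3\mid m$ and cut the plane into translates of $\Lambda_m$. By (F2), this changes $F$ by at most $C/m$ per tile. A translate on which $g$ is constant is estimated by \eqref{eq:cell}. On any other translate, $F$ and $\sum_tP(g(t))$ are both $O(m^2)$, and there are at most $d(g)$ such translates per tile. Hence $\Delta(g)\le C/m+Cm^2d(g)$, so that
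\[
\Delta(f)\le C/m+Cm^2(2/3)^kd(f).
\]
Letting $k\to\infty$ and then $m\to\infty$ gives \eqref{eq:chess}.

If $3\mid n$, then \eqref{eq:chessfin} follows from \eqref{eq:cell} and \eqref{eq:chess}, applied to the periodic extension of $f|_{\Lambda_n}$. For other $n$, discard $O(n)$ tiles and use (F2).
\end{proof}

\subsection{Locality of Defects}

The bounded faces of a connected plane graph generate its cycle space. Hence two orientations that have the same product of signs around every bounded face are switching equivalent. In particular, on a rhombus without defects, every orientation is switching equivalent to $A_*$ or $-A_*$. The same holds on the whole lattice.

\begin{prop}\label{prop:local}
Let $A$ be a periodic orientation and $k\ge1$. There is a set $V_k$ with at most $Ck^2\rho(A)$ vertices per tile such that
\[
T(iA)_{vv}=T(iA_*)_{vv}\qquad(v\notin V_k)
\]
for every even polynomial $T$ of degree at most $k$. The set $V_k$ does not depend on the edge weights, which may be arbitrary but common to $A$ and $A_*$.
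\end{prop}

\begin{proof}
For each $v$ choose a rhombus of side $2k+3$ centered at the tile of $v$. It contains all closed walks of length at most $k$ from $v$. Let $V_k$ consist of those $v$ whose rhombus contains a defect. For any other $v$, the orientation is switching equivalent to $\pm A_*$ on the rhombus. Neither switching nor a global sign changes the diagonal entries of an even power.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that the integrand in Proposition \ref{prop:cj} is nonnegative everywhere, and bounded below by a multiple of $\rho(A)$ for large $x$.

\proofpart{1}{$P_A(x)\le P_*(x)$ for all $x>0$.}
The links are pairwise disjoint. After switching we may thus assume that each link points from the up tile to the down tile; call such an orientation \emph{normal}. Give an edge of a triangle the sign $+1$ if it is directed counterclockwise around that triangle, and $-1$ otherwise. Then $\chi_t$ is the product of the three signs in $t$. A walk around a dodecagon $Q$ follows three links forwards and three backwards, so $\omega_Q$ is the product of the signs of the six triangle edges on $Q$.

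Since $W$ is simply transitive, we can number the three edges of each triangle in a $W$-invariant way. Normal orientations then correspond to labelings $f$ by $S=\{\pm1\}^3$. Define
\[
F(\Lambda,f)=\log\det(xI+A_\Lambda),
\]
where $A_\Lambda$ is the restriction of $A$ to the vertices in $\Lambda$.

Let $\theta$ be the reflection in a wall, and define $A^\theta$ by $A^\theta_{\theta u,\theta v}=-A_{uv}$. The reflection exchanges up and down tiles and reverses the sense of rotation, and the minus sign undoes both effects. Thus $A^\theta$ is the normal orientation with labeling $f\circ\theta$. As $xI-A_\Lambda$ is the transpose of $xI+A_\Lambda$, property (F1) follows.

Deleting a link changes $iA_\Lambda$ by a matrix of trace norm $2K$. By Lidskii's theorem, the ordered eigenvalues move by at most $2K$ in total. The function $\frac12\log(x^2+\lambda^2)$ has Lipschitz constant $1/(2x)$ in $\lambda$, so (F2) holds with constant $K/x$.

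For (F3), put $N_\pm=xI+A_{\Lambda_\pm}$. Let $X_\pm$ be $K$ times the principal submatrix of $N_\pm^{-1}$ on the ends of the links that cross the wall, indexed by these links. All these links cross in the same direction. Taking a Schur complement gives
\[
\det(xI+A_\Lambda)=\det N_+\,\det N_-\,\det(I+X_+X_-).
\]
Passing to $f_+$ replaces $N_-$ by $N_+^{\mathsf T}$, and passing to $f_-$ replaces $N_+$ by $N_-^{\mathsf T}$. So (F3) is the inequality
\[
\det(I+X_+X_-)^2\le\det(I+X_+X_+^{\mathsf T})\,\det(I+X_-^{\mathsf T}X_-).
\]
It follows by applying the Cauchy--Binet formula to the product of $(I\ \ X_+)$ and $(I\ \ X_-^{\mathsf T})^{\mathsf T}$, and then the Cauchy--Schwarz inequality.

Consider a constant labeling. All its chiralities agree. The six triangle edges on a dodecagon form an orbit under the reflections in the walls through its center, so they have equal signs, and $\omega_Q=1$. Thus there are no defects, and $P(a)=P_*(x)$ for each of the eight labels $a$. Now \eqref{eq:chess} gives $P_A(x)\le P_*(x)$.

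\proofpart{2}{The leading coefficients.}
Put $y=x^{-2}$. For $x>R$,
\[
P_A(x)-P_*(x)=\sum_{k\ge1}a_ky^k,\qquad a_k=-\frac{\tau(A^{2k})-\tau(A_*^{2k})}{2k}.
\]
Proposition \ref{prop:local} gives
\begin{equation}\label{eq:tail}
|a_k|\le CkR^{2k}\rho(A).
\end{equation}

To find the first coefficients, write $\det(I+x^{-1}A|_{G_n})=\sum_kb_ky^k$, and define $b_k^*$ in the same way for $A_*$. In the permutation expansion of the determinant, the two directions of an odd cycle cancel. So $b_k$ is a sum over the subgraphs on $2k$ vertices whose components are single edges and even cycles. An edge contributes the square of its weight, and an even cycle contributes $-2$ times the product of the entries of $A$ along it.

Each triangle meets only three links. Hence a cycle other than a triangle projects onto a cycle of the hexagonal lattice, and is at least twice as long as its projection. The projection has length $6$ or at least $10$. Therefore the only even cycles of length at most $14$ are the following.
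\begin{itemize}
\item A dodecagon $Q$. It contributes $2J^6K^6\omega_Q$.
\item A dodecagon $Q$ with detours through the third vertex in two of its six tiles, say $s$ and $t$. For a fixed direction of travel, a detour in $t$ multiplies the product of entries by $\pm J\chi_t$, with the same sign for all six tiles. So this cycle contributes $2J^8K^6\omega_Q\chi_s\chi_t$.
\end{itemize}
Let $D_1$ and $D_2$ count the defective dodecagons and the defective links in $G_n$. Let $m_Q=O(1)$ be the sum of the squared weights of the edges meeting $Q$. The differences $\delta_k=b_k-b_k^*$ vanish for $k\le5$, and
\begin{align*}
\delta_6&=2J^6K^6\sum_Q(\omega_Q-1)=-4J^6K^6D_1,\\
\delta_7&=2J^6K^6\sum_Q(\omega_Q-1)(b_1-m_Q)+2J^8K^6\sum_Q\sum_{\{s,t\}}(\omega_Q\chi_s\chi_t-1).
\end{align*}
All terms of the double sum are nonpositive. Apart from $O(n)$ links at the boundary and at most $6D_1$ links on defective dodecagons, each defective link gives its own term equal to $-2$. Hence
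\[
\delta_7-b_1\delta_6\le CD_1-4J^8K^6D_2+O(n).
\]
As formal power series,
\[
\log\sum_kb_ky^k-\log\sum_kb_k^*y^k=\delta_6y^6+(\delta_7-b_1\delta_6)y^7+\cdots .
\]
The coefficients of this series, divided by $2n^2$, tend to the $a_k$. Writing $\rho_j=\lim D_j/(2n^2)$, so that $\rho(A)=\rho_1+\rho_2$, we obtain
\[
a_1=\dots=a_5=0,\qquad a_6=-4J^6K^6\rho_1,\qquad a_7\le C\rho_1-4J^8K^6\rho_2 .
\]
Together with \eqref{eq:tail}, this shows that there is $x_0=x_0(J,K)$ such that
\begin{equation}\label{eq:large}
P_*(x)-P_A(x)\ge J^8K^6x^{-14}\rho(A)\qquad(x\ge x_0).
\end{equation}

\proofpart{3}{Integration.}
In Proposition \ref{prop:cj}, use Part 1 on $(0,x_0)$ and \eqref{eq:large} on $[x_0,\infty)$. This gives the first inequality of the theorem, with
\[
c_p=\frac{2p\sin(p\pi/2)}{\pi}\cdot\frac{J^8K^6x_0^{\,p-14}}{14-p}.
\]
If $e_p(A)=e_p(A_*)$, then $\rho(A)=0$. A periodic orientation with $\rho(A)=0$ has no defects, and so is switching equivalent to $\pm A_*$. The converse is clear.

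Finally, let $A$ be an orientation of $G_n$. Repeat it periodically, directing the links between the copies from up tiles to down tiles. The resulting orientation $\tilde A$ has $\rho(\tilde A)\ge D(A)/(2n^2)$. Passing to the block diagonal part of a matrix does not increase its trace norm, so $m^2\E(A)\le\E(\tilde A|_{G_{mn}})$ for all $m$. Hence $\E(A)\le2n^2e_1(\tilde A)$, and \eqref{eq:finite} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

We need the spectral gap of $A_*$, which was found in \cite{YK}.

\begin{prop}\label{prop:gap}
If $K\ne\sqrt3J$, then $0$ is not in the spectrum of $iA_*$ on the infinite lattice.
\end{prop}

\begin{proof}
The Bloch matrices of $A_*$ are
\[
\begin{pmatrix}M&KZ\\-KZ^*&M\end{pmatrix},\qquad
M=J\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad Z=\operatorname{diag}(z_1,z_2,z_3),
\]
with $|z_\alpha|=1$. Put $r=|z_1+z_2+z_3|^2\in[0,9]$. The matrix $MZMZ^*$ is singular and has trace $J^2(3-r)$. Its adjugate has trace $J^4r$, since all entries of the adjugate of $M$ equal $J^2$. So the Bloch determinant is
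\[
\det(K^2I+MZMZ^*)=K^2\bigl(K^4+J^2K^2(3-r)+J^4r\bigr).
\]
This is affine in $r$. It is positive at $r=0$, and equals $K^2(K^2-3J^2)^2>0$ at $r=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Lift the orientation and the weights $w$ to the plane, so that $\rho=D(A)/(2n^2)$. Let $L^w$ and $L_*^w$ be the lifts of $iA$ and $iA_*$, and let $L^0$ and $L_*^0$ be the same operators with the weights $J,K$. We take $\varepsilon\le1$. Then all four operators have norm at most $R'=R+3$, and changing the weights changes them by at most $3\varepsilon$ in norm. For a smooth even function $g$, put
\[
\Phi_g(w)=\tau(g(L^w))-\tau(g(L_*^w)),
\]
and define $\Phi_g(0)$ likewise.

Expand $g(\lambda)=\sum_kg_kT_k(\lambda/R')$ in Chebyshev polynomials. Only even $k$ occur, and $g_k$ decays faster than every power of $k$. For Hermitian contractions $X,Y$ we have $\|T_k(X)\|\le1$, and the Chebyshev recurrence gives $\|T_k(X)-T_k(Y)\|\le k^2\|X-Y\|$. By Proposition \ref{prop:local}, only $Ck^2\rho$ diagonal entries per tile contribute to the $k$th term of $\Phi_g$. Summing over $k$ gives
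\begin{equation}\label{eq:smooth}
|\Phi_g(0)|\le C_g\rho,\qquad|\Phi_g(w)-\Phi_g(0)|\le C_g\,\varepsilon\rho .
\end{equation}

By Proposition \ref{prop:gap}, there is $\gamma>0$ such that the spectra of $L_*^0$ and $L_*^w$ avoid $[-2\gamma,2\gamma]$ for all small $\varepsilon$. Fix a smooth even $\varphi\ge0$, equal to $1$ on $[-\gamma,\gamma]$ and supported in $[-2\gamma,2\gamma]$. Then
\[
\tau(\varphi(L^0))=\Phi_\varphi(0)\le C_\varphi\rho .
\]
Choose $0<\eta<\gamma$ with $\eta C_\varphi\le c_1/2$. Then choose a smooth even $g$ such that
\[
|\lambda|\le g(\lambda)\le|\lambda|+\eta\varphi(\lambda).
\]
In particular, $g(\lambda)=|\lambda|$ on the spectra of $L_*^0$ and $L_*^w$. Theorem \ref{thm:main} gives
\[
\Phi_g(0)\le-c_1\rho+\eta C_\varphi\rho\le-c_1\rho/2 .
\]
By \eqref{eq:smooth}, $\Phi_g(w)\le-c_1\rho/4$ once $\varepsilon$ is small enough.

We return to the torus. Closed walks of length less than $n$ lift to closed walks, so
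\[
\bigl|\Tr g(iA)-2n^2\tau(g(L^w))\bigr|\le Cn^2\sum_{k\ge n}|g_k|=o(1),
\]
uniformly in $A$ and $w$. The same holds for $A_*$. The eigenvalues of $iA_*$ on the torus belong to the spectrum of $L_*^w$, so $\Tr g(iA_*)=\E(A_*)$. Consequently
\[
\E(A)\le\Tr g(iA)\le\E(A_*)-\tfrac14c_1D(A)+o(1).
\]
Since $D(A)\ge1$, the theorem follows with $c=c_1/8$.
\end{proof}

\section{Proof of Theorem \ref{thm:lro}}\label{sec:lro}

For a dodecagon $Q$, let $\hat\omega_Q$ be minus the product of the twelve operators $h_{uv}$ around $Q$, in cyclic order. The operators $\hat\chi_t$ and $\hat\omega_Q$ commute with one another and with $H$. The next statement is Kitaev's reduction \cite{Kitaev}. We include the argument to show that no parity condition arises on $G_n$.

\begin{prop}\label{prop:kitaev}
On $G_n$, the joint eigenspaces of the $\hat\chi_t$ and $\hat\omega_Q$ correspond to the switching classes of orientations $A$, with eigenvalues $\chi_t$ and $\omega_Q$. The lowest eigenvalue of $H$ on the eigenspace of $A$ is $-\E(A)/2$.
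\end{prop}

\begin{proof}
Take Majorana operators $b_v^1,b_v^2,b_v^3,c_v$ at each vertex, and put $\Gamma_v=b_v^1b_v^2b_v^3c_v$. The spin space is the subspace where all $\Gamma_v=1$, with $\sigma_v^\alpha=ib_v^\alpha c_v$. For an edge of type $\alpha$ we have $h_{uv}=-iU_{uv}c_uc_v$, where $U_{uv}=ib_u^\alpha b_v^\alpha$. The $U_{uv}$ are commuting involutions, and their joint eigenspaces correspond to the orientations $A_{uv}=w_{uv}U_{uv}$. On such an eigenspace
\[
H=\frac i2\sum_{u,v}A_{uv}c_uc_v,
\]
whose lowest eigenvalue is $-\E(A)/2$. Multiplying the $h_{uv}$ around a face shows that, on the spin space, $\hat\chi_t$ and $\hat\omega_Q$ are the products of the $U_{uv}$ that define $\chi_t$ and $\omega_Q$. This gives the lower bound for $H$.

Some boundary vertex has no link. Its unused operator $b_v^\alpha$ commutes with $H$ and with all $U_{uv}$, and anticommutes with $\Gamma=\prod_v\Gamma_v$. So a lowest eigenvector $\psi$ for $A$ can be chosen with $\Gamma\psi=\psi$. Since $G_n$ is connected, every other nonempty product of the $\Gamma_v$ changes some $U_{uv}$, and maps $\psi$ to an orthogonal vector. Hence $\prod_v(1+\Gamma_v)\psi$ is a nonzero spin state with the required eigenvalues.
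\end{proof}

The rest is a Peierls argument based on chessboard bounds, as in \cite{FL}. The passage from free energies to probabilities in Part 2 is in the spirit of \cite{BK}.

\begin{proof}[Proof of Theorem \ref{thm:lro}]
The $\hat\chi_t$ commute, so the Gibbs state defines a probability law $\mathbb P_n$ for the chiralities. It is invariant under the translations of the torus. Group the tiles into \emph{blocks}, the equilateral triangles of side $2$ of a coarser tiling. Call a block \emph{bad} if its four chiralities are not all equal.

\proofpart{1}{The cost of bad blocks.}
We apply Proposition \ref{prop:chess} to the tiling by blocks, with $S=\{0,1\}$ and
\[
F(\Lambda,f)=\log\Tr\Bigl(e^{-\beta H_\Lambda}\prod_{b\in\Lambda,\ f(b)=1}\Pi_b\Bigr).
\]
Here $H_\Lambda$ contains the edges inside $\Lambda$, and $\Pi_b$ is the projection onto the states in which $b$ is bad. The $\Pi_b$ commute with all $h_{uv}$. Deleting a link therefore changes $F$ by at most $\beta K$, which gives (F2).

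Let $\theta$ be the reflection in a wall of direction $\alpha$, and let $\pi$ be the transposition of the other two directions. Since $\pi$ is odd, the rule $\sigma_v^\kappa\mapsto\sigma_{\theta v}^{\pi(\kappa)}$ extends to an antilinear isomorphism $\Theta$ of the operator algebras, and $\Tr\Theta(X)=\overline{\Tr X}$. It sends $h_{uv}$ to $h_{\theta u,\theta v}$ and $\hat\chi_t$ to $\hat\chi_{\theta t}$. This gives (F1).

The links that cross the wall contribute $-K\sum_u\sigma_u^\alpha\,\Theta(\sigma_u^\alpha)$ to $H_\Lambda$, where $u$ runs over their ends on one side. Expand $e^{-\beta H_\Lambda}$ in a Dyson series in these terms. As $K>0$, this represents $e^{F(\Lambda,f)}$ as $\int z_+z_-\,d\xi$. Here $\xi$ is a positive measure on the sequences of times and links, and $z_\pm$ is a trace over the spins of $\Lambda_\pm$. For the two reflected systems, the same expansion gives $\int|z_+|^2d\xi$ and $\int|z_-|^2d\xi$. So (F3) follows from the Cauchy--Schwarz inequality.

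For even $n$, the rhombus $\Lambda_n$ has $n^2/2$ blocks, each with $12$ spins. If all blocks are bad, there are at least $n^2/2$ defects. By Proposition \ref{prop:kitaev} and \eqref{eq:finite}, the limits per block satisfy
\[
P(1)\le12\log2+2\beta e_1(A_*)-\beta c_1/2,\qquad P(0)\ge2\beta e_1(A_*).
\]
Put $q=2^{12}e^{-\beta c_1/2}$. The torus differs from $G_n$ by $O(n)$ links. Hence \eqref{eq:chessfin} shows that every set $\mathcal B$ of blocks satisfies
\begin{equation}\label{eq:bad}
\mathbb P_n(\text{all blocks of $\mathcal B$ are bad})\le e^{C_\beta n}q^{|\mathcal B|},
\end{equation}
with $C_\beta$ independent of $\mathcal B$ and $n$.

\proofpart{2}{Removing the boundary factor.}
Fix a finite set $\mathcal B$, and let $r_n$ be the left side of \eqref{eq:bad}. For large $n$, the torus contains $M\ge c_{\mathcal B}n^2$ disjoint translates of $\mathcal B$, where $c_{\mathcal B}>0$. Let $X$ be the number of these translates that are entirely bad. For $h>0$, expand $(1+h)^X$ as a sum over sets of translates. Jensen's inequality and \eqref{eq:bad} give
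\[
(1+h)^{Mr_n}\le\mathbb E(1+h)^X\le e^{C_\beta n}\bigl(1+hq^{|\mathcal B|}\bigr)^M .
\]
Take logarithms, divide by $M$, and let $n\to\infty$ and then $h\to0$. We obtain
\begin{equation}\label{eq:limit}
\limsup_{n\to\infty}r_n\le q^{|\mathcal B|}.
\end{equation}
By translation invariance, this holds for each of the four ways of grouping the tiles into blocks.

\proofpart{3}{Contours.}
Let $\mathbb P$ be a weak limit of a subsequence of the $\mathbb P_n$, and take $\beta$ so large that $5q^{1/6}\le1/2$. Call a side of a tile \emph{marked} if it separates opposite chiralities. Each side is interior to a block in two of the four groupings, and each block has three interior sides. Thus, for any $\ell$ given sides, some grouping has at least $\ell/6$ blocks that contain one of them in their interior. By \eqref{eq:limit}, the probability that all $\ell$ sides are marked is at most $q^{\ell/6}$.

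At most $6\cdot5^{\ell-1}$ paths of $\ell$ sides start at a given corner. So almost surely all components of the marked graph are finite. All its degrees are even, so it is an edge-disjoint union of cycles. If $\chi_s\ne\chi_t$, a path of tiles from $s$ to $t$ crosses an odd number of marked sides. Then one of these cycles surrounds exactly one of $s$ and $t$. At most $C\ell^25^\ell$ cycles of length $\ell$ surround a given tile, and therefore
\[
\mathbb P(\chi_s\ne\chi_t)\le C\sum_{\ell\ge3}\ell^2(5q^{1/6})^\ell\le Cq^{1/2}\le Ce^{-\beta c_1/4}.
\]
This holds for every limit $\mathbb P$, with constants independent of $s$, $t$ and $\beta$. Since $\langle\hat\chi_s\hat\chi_t\rangle_{n,\beta}=1-2\mathbb P_n(\chi_s\ne\chi_t)$, the proof is complete.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorems \ref{thm:main} and \ref{thm:lro} settle both parts of Conjecture \ref{conj} for all $J,K>0$. This includes the Abelian phase, the non-Abelian phase and the gapless point between them. The comparison of characteristic polynomials is what makes the estimate quantitative. Once the integrand of the Coulson-Jacobs-type formula is known to be nonnegative, a lower bound near $x=\infty$ suffices. There, dodecagon defects are detected by cycles of length $12$, and chirality defects by cycles of length $14$.

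Two questions about this lattice are not answered here. First, Theorem \ref{thm:torus} excludes $K=\sqrt3J$, because its proof uses the spectral gap. At that ratio we have determined the optimal pattern in infinite volume, but not exactly on a finite torus.

Second, one may let the weights depend on the type of the edge, which gives six couplings. Theorem \ref{thm:torus} covers an open set of these, but not all of them. A reflection exchanges two types, so for strongly anisotropic weights the reflected systems in Proposition \ref{prop:chess} leave the model. It would be interesting to know whether $P_A(x)\le P_*(x)$ still holds for all $x>0$ in that case. The same question arises for lattices without mirror symmetry, for which the canonical flux has been proposed on numerical grounds \cite{Cassella}.

\begin{thebibliography}{99}

\bibitem{ABS} C. Adiga, R. Balakrishnan, W. So, The skew energy of a digraph, Linear Algebra Appl. 432 (2010), 1825--1835.

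\bibitem{BGP} S. Bachmann, L. Goller, M. Porta, Emergent anyons in a weakly interacting gauged Chern insulator, arXiv:2611.14658.

\bibitem{BK} M. Biskup, R. Koteck\'y, Forbidden gap argument for phase transitions proved by means of chessboard estimates, Comm. Math. Phys. 264 (2006), 631--656.

\bibitem{Cassella} G. Cassella, P. d'Ornellas, T. Hodson, W. M. H. Natori, J. Knolle, An exact chiral amorphous spin liquid, Nat. Commun. 14 (2023), 6663.

\bibitem{CJ} C. A. Coulson, J. Jacobs, Conjugation across a single bond, J. Chem. Soc. (1949), 2805--2812.

\bibitem{DSVZ} S. Dusuel, K. P. Schmidt, J. Vidal, R. L. Zaffino, Perturbative study of the Kitaev model with spontaneous time-reversal symmetry breaking, Phys. Rev. B 78 (2008), 125102.

\bibitem{FrL} R. L. Frank, E. H. Lieb, Possible lattice distortions in the Hubbard model for graphene, Phys. Rev. Lett. 107 (2011), 066801.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity. I, Comm. Math. Phys. 62 (1978), 1--34.

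\bibitem{FL} J. Fr\"ohlich, E. H. Lieb, Phase transitions in anisotropic lattice spin systems, Comm. Math. Phys. 60 (1978), 233--267.

\bibitem{Kitaev} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Physics 321 (2006), 2--111.

\bibitem{Lieb} E. H. Lieb, Flux phase of the half-filled band, Phys. Rev. Lett. 73 (1994), 2158--2161.

\bibitem{LL} E. H. Lieb, M. Loss, Fluxes, Laplacians, and Kasteleyn's theorem, Duke Math. J. 71 (1993), 337--363.

\bibitem{MN} N. Macris, B. Nachtergaele, On the flux phase conjecture at half-filling: an improved proof, J. Stat. Phys. 85 (1996), 745--761.

\bibitem{NM} J. Nasu, Y. Motome, Thermodynamics of chiral spin liquids with Abelian and non-Abelian anyons, Phys. Rev. Lett. 115 (2015), 087203.

\bibitem{RI} H. Raj, Y. Iqbal, Chirality, Klein duality, and the stability of Kitaev spin liquids on the star lattice, arXiv:2610.29278.

\bibitem{TLW} Q. Tang, Y. Liu, W. Wang, On a conjecture of Nikiforov concerning the minimal $p$-energy of connected graphs, arXiv preprint, 2024.

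\bibitem{YK} H. Yao, S. A. Kivelson, Exact chiral spin liquid with non-Abelian anyons, Phys. Rev. Lett. 99 (2007), 247203.

\end{thebibliography}

\end{document}
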